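\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bo}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}

\title{Dynamical Gibbs-non-Gibbs transitions in lattice gases\\ under the symmetric exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Gibbs measures on $\Z^d$ which evolve under the symmetric simple exclusion process, that is, under Kawasaki dynamics at infinite temperature. Van Enter, Fern\'andez, den Hollander and Redig asked whether Gibbs-non-Gibbs transitions occur for spin-exchange dynamics, and what the effect of the conservation law is. We show that they do occur. For small finite-range interactions the time-evolved measure is Gibbs at all times. On the other hand, the nearest-neighbor Ising model in $d\ge2$ at large inverse temperature $\beta$ is non-Gibbs at all times between $\beta/c$ and $e^{c\beta}$. Both results hold for every magnetic field, with constants which do not depend on it.
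\end{abstract}

\section{Introduction}

A Gibbs measure which is subjected to a local stochastic dynamics need not remain Gibbs. This was discovered in \cite{EFHR} for the Ising model under high-temperature spin-flip dynamics, with methods from the study of renormalization maps \cite{EFS}. A high-temperature initial measure stays Gibbs forever. A low-temperature one loses the Gibbs property, and regains it later if there is a magnetic field. Since then, such transitions have been analyzed in mean field \cite{KL,EK}, on trees \cite{BKS}, and for Widom-Rowlinson models in the continuum \cite{JK} and on the lattice \cite{KK}.

In all these works the dynamics changes spins in place. One of the open problems listed in \cite{EFHR} asks whether the same phenomena appear when spins are \emph{exchanged}, and how the conservation law influences them. Le Ny and Redig \cite{LR} proved that a finite-range Gibbs measure stays Gibbs for a short time under general local dynamics, including Kawasaki dynamics. Beyond short times we know of no result in either direction for an interacting finite-range Gibbs measure under the exclusion process.

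The present paper provides both directions. We follow the strategy of Kissel and K\"ulske \cite{KK}, which builds on \cite{EFHR,KO,JK}. There the conditional probabilities at time $t$ are expressed through the \emph{constrained first-layer model}, the model at time $0$ conditioned on the configuration at time $t$. Control of this model which is uniform in the constraint gives the Gibbs property. A cluster representation, in which hard-core constraints transmit information over long distances, gives its failure.

Both halves need new input when particles move. In finite volume the constrained first-layer model has a fixed particle number, so the Dobrushin condition used in \cite{KK} is not available. We replace it by the absence of complex zeros, which the exclusion process preserves by a theorem of Borcea, Br\"and\'en and Liggett \cite{BBL}. Deducing locality from the absence of zeros is a known principle, see \cite{DS,Regts}. For the loss of the Gibbs property, the checkerboard configuration of \cite{EFHR,KK} is of no direct use, since the plus and minus phases have the wrong density to be its past. We condition instead on a very dilute periodic configuration. At low temperature its particles prefer to have come from small bound clusters. The clusters compete for particles, and this creates a hard-core model with two phases, although the initial measure has no hard core.

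In Section \ref{sec:setup} we introduce the models and state the results. Theorem \ref{thm:high} gives the Gibbs property at all times and is proved in Section \ref{sec:high}. Theorem \ref{thm:low} gives the loss of the Gibbs property and is proved in Section \ref{sec:low}.

\section{Setup and main results}\label{sec:setup}

\subsection{Lattice gases and the Gibbs property}

Let $\Omega=\{0,1\}^{\Z^d}$. We identify a configuration with its set of occupied sites, and write $\bo(A)$ for the number of nearest-neighbor bonds inside a finite set $A$. An \emph{interaction} $\Phi=(\Phi_B)_{B\Subset\Z^d}$ is always translation invariant and of finite range, with $\Phi_B=0$ for $|B|\le1$. The single-site part is described by a chemical potential $\lambda\in\R$, so that the formal Boltzmann weight is $\exp(-\sum_B\Phi_B(\omega)+\lambda|\omega|)$.

The \emph{Ising model} with inverse temperature $\beta$ and field $h$ has the spins $2\omega_i-1$. Up to a constant its weight is
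\begin{equation}\label{eq:ising}
\exp\big(b\,\bo(\omega)+\lambda|\omega|\big),\qquad b=4\beta,\quad\lambda=2h-4d\beta .
\end{equation}

\begin{definition}
A probability measure $\nu$ on $\Omega$ is called Gibbs if for every $i\in\Z^d$ the odds
\[
g_i(\eta)=\frac{\nu(\eta_i=1\,|\,\eta_{\Z^d\setminus i})}{\nu(\eta_i=0\,|\,\eta_{\Z^d\setminus i})}
\]
have a continuous version with values in $(0,\infty)$.
\end{definition}
Equivalently, $\nu$ is admitted by a positive quasilocal specification, see \cite{Georgii,EFS}.

\subsection{Time-evolution}

Attach independent Poisson clocks of rate one to the nearest-neighbor bonds. When a clock rings, the contents of the two sites are exchanged. This defines the symmetric simple exclusion process \cite{Liggett}. Let $\pi(i)$ be the site at time $0$ whose content is at $i$ at time $t$. If $\omega$ has law $\mu$ and is independent of the clocks, the \emph{time-evolved measure} $\mu_t$ is the law of $\eta=\omega\circ\pi$.

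Given the clocks, $\eta$ is a rearrangement of $\omega$. Hence, if $\mu$ is a Gibbs measure for $(\Phi,\lambda)$, the odds of $\mu_t$ are bounded away from $0$ and $\infty$. The Gibbs property can therefore only be lost through a discontinuity.

\begin{theorem}\label{thm:high}
Let $d\ge1$ and assume that
\begin{equation}\label{eq:small}
\sum_{B\ni0}11^{|B|}\,\|\Phi_B\|_\infty\le\frac13 .
\end{equation}
Then for every $\lambda\in\R$ the Gibbs measure $\mu$ for $(\Phi,\lambda)$ is unique, and $\mu_t$ is Gibbs for all $t\ge0$.
\end{theorem}

In particular this covers the Ising model with $|\beta|\le1/(726d)$ in an arbitrary field. At low temperature the behavior is different.

\begin{theorem}\label{thm:low}
Let $d\ge2$. There exist $c>0$ and $\beta_0<\infty$, depending only on $d$, such that the following holds. Let $\beta\ge\beta_0$ and $h\in\R$, and let $\mu$ be a translation-invariant Gibbs measure of the Ising model. Then $\mu_t$ is not Gibbs for all $t$ with
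\[
\beta/c\le t\le e^{c\beta}.
\]
\end{theorem}

Together with the short-time result of \cite{LR} this is a dynamical Gibbs-non-Gibbs transition. The effect of the conservation law is that the field drops out of the constrained first-layer model. Neither the time interval nor the bad configuration depends on $h$. Thus the Gibbs property is lost for an exponentially long time even when $|h|$ is so large that $\mu$ satisfies the Dobrushin condition.

We do not treat intermediate temperatures, times outside the above interval, or exchange rates which depend on the configuration. For $t>e^{c\beta}$ the entropy of free particles eventually outweighs the binding energy of our clusters, so another mechanism would be needed. We expect the following picture.

\begin{conjecture}
Let $d\ge2$ and $h\in\R$. The time-evolved ferromagnetic Ising measure is Gibbs for all $t$ if $\beta<\beta_c$, and non-Gibbs for all large $t$ if $\beta>\beta_c$.
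\end{conjecture}

\section{Proofs for the high-temperature regime}\label{sec:high}

Let $\Lambda$ be a finite box and $H_\Lambda=\sum_{B\subset\Lambda}\Phi_B$. Let $P_t^\Lambda$ be the semigroup which uses only the bonds inside $\Lambda$. The partition function of the constrained first-layer model at complex coupling $z$ is
\[
W_\Lambda(z,\eta)=\big(P^\Lambda_te^{-zH_\Lambda}\big)(\eta).
\]
The kernel $P_t^\Lambda$ is symmetric and conserves the particle number. Therefore the Gibbs measure in $\Lambda$ with free boundary condition evolves into
\begin{equation}\label{eq:finite}
\mu_{\Lambda,t}(\eta)\propto e^{\lambda|\eta|}\,W_\Lambda(1,\eta).
\end{equation}

\subsection{Absence of zeros}

For $f:\{0,1\}^\Lambda\to\mathbb C$ define the multi-affine polynomial
\[
\tilde f(u)=\sum_{\omega}f(\omega)\prod_{i\in\Lambda}\frac{1+u_i(2\omega_i-1)}2 .
\]
It takes the value $f(\eta)$ at $u=2\eta-1$. We call $f$ \emph{zero-free} if $\tilde f(u)\neq0$ whenever $|u_i|<\sqrt3$ for all $i$.

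\begin{lemma}\label{lem:zero}
Assume \eqref{eq:small} and $|z|\le2$. Then $e^{-zH_\Lambda}$ is zero-free.
\end{lemma}
\begin{proof}
The number $\tilde f(u)$ is the integral of $f$ against a complex product measure. Each factor has total mass $1$ and total variation at most $\sqrt{1+|u_i|^2}\le2$. Expand $e^{-zH_\Lambda}=\prod_B(1+(e^{-z\Phi_B}-1))$. This gives the partition function of a polymer gas. Its polymers are connected families of sets $B$, and they are compatible if their supports are disjoint. The modulus of the weight of a polymer, multiplied by $e^{|\mathrm{support}|}$, is at most $\prod_Bq_B$, where $q_B=(2e)^{|B|}(e^{2\|\Phi_B\|_\infty}-1)$.

Let $T_k$ be the supremum over $i$ of the sum of $\prod_Bq_B$ over polymers which have at most $k$ members and cover $i$. Removing a member which contains $i$ shows
\[
T_{k+1}\le\sup_i\sum_{B\ni i}q_B(1+T_k)^{|B|}.
\]
By \eqref{eq:small} we have $\sum_{B\ni i}2^{|B|}q_B\le1$, so $T_k\le1$ for all $k$. This is the Koteck\'y-Preiss condition \cite{KP}, and it implies that the partition function does not vanish.
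\end{proof}

We use the following result \cite[Theorem 4.20]{BBL}. \emph{Let $p$ be a multi-affine polynomial with complex coefficients which has no zero with all variables in the open upper half-plane. Let $p^{ij}$ be obtained by exchanging two variables. Then $\theta p+(1-\theta)p^{ij}$ has the same property for all $\theta\in[0,1]$.} Applying one M\"obius map to all variables and clearing denominators commutes with the exchange. Hence the half-plane may be replaced by a disc.

Write $\eta^{i,0}$ and $\eta^{i,1}$ for $\eta$ with the value at $i$ set to $0$ and $1$, and put
\[
r_\Lambda(z,\eta)=W_\Lambda(z,\eta^{i,1})/W_\Lambda(z,\eta^{i,0}).
\]

\begin{lemma}\label{lem:ratio}
Assume \eqref{eq:small}. Then $\log r_\Lambda(z,\eta)$ is holomorphic in $|z|<2$, and it is bounded there by a universal constant.
\end{lemma}
\begin{proof}
The semigroup of a single bond replaces $\tilde f$ by a convex combination of $\tilde f$ and $\tilde f^{ij}$, so it preserves zero-freeness. By the Trotter formula $P_t^\Lambda$ is a limit of products of such maps. They all preserve $\tilde f(0)\ne0$. Thus Lemma \ref{lem:zero} and Hurwitz's theorem show that $W_\Lambda(z,\cdot)$ is zero-free.

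Put $u_j=2\eta_j-1$ for $j\neq i$. We obtain $(1-u)W_\Lambda(z,\eta^{i,0})+(1+u)W_\Lambda(z,\eta^{i,1})\neq0$ for $|u|<\sqrt3$. Hence $r_\Lambda$ is well defined and $|r_\Lambda-1|\le|r_\Lambda+1|/\sqrt3$. This inequality describes a compact disc in the open right half-plane.
\end{proof}

\subsection{Gibbs property for all times}

\begin{lemma}\label{lem:taylor}
Fix $t$ and $i$. As $\Lambda\uparrow\Z^d$, every Taylor coefficient of $\log r_\Lambda(z,\eta)$ at $z=0$ converges uniformly in $\eta\in\Omega$.
\end{lemma}
\begin{proof}
The $n$-th coefficient of $\log W_\Lambda(z,\eta)$ is $(-1)^n/n!$ times the sum, over $B_1,\dots,B_n\subset\Lambda$, of the joint cumulant of the variables $\Phi_{B_k}(\eta\circ\pi)$. Here $\pi$ is built from the clocks in $\Lambda$. For $\log r_\Lambda$ we have to sum the differences of these cumulants for $\eta^{i,1}$ and $\eta^{i,0}$.

Multiply each variable by the indicator that the backward paths from $B_k$ make fewer than $R$ jumps. This changes the cumulant by at most $C_np(R)$, where $p(R)$ is the probability that a Poisson variable with mean $2dt$ is at least $R$. The truncated variable depends only on the clocks and on $\eta$ within distance $R$ of $B_k$. In particular every term of the sum converges uniformly as $\Lambda\uparrow\Z^d$.

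Suppose that $\{i\}\cup B_1\cup\dots\cup B_n$ has a large diameter $D$. Then these $n+1$ sets split into two groups at distance at least $D/(2n)$. Take $R=\lfloor D/(5n)\rfloor$. If both groups contain some $B_k$, the truncated cumulants vanish by independence. If $\{i\}$ is alone in its group, they agree for $\eta^{i,1}$ and $\eta^{i,0}$. So the term is at most $2C_np(R)$, uniformly in $\Lambda$ and $\eta$. There are only polynomially many tuples of diameter $D$, and dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Uniqueness follows from \eqref{eq:small} and Dobrushin's criterion \cite[Proposition 8.8]{Georgii}. Hence the free boundary measures converge to $\mu$, and the construction by clocks gives $\mu_{\Lambda,t}\to\mu_t$ weakly.

By Lemma \ref{lem:ratio} and Cauchy's estimate, the $n$-th Taylor coefficient of $\log r_\Lambda$ is at most $C2^{-n}$. By Lemma \ref{lem:taylor} the local functions $r_\Lambda(1,\cdot)$ therefore converge uniformly to a continuous function $r>0$. By \eqref{eq:finite} the odds of $\mu_{\Lambda,t}$ at $i$ are $e^\lambda r_\Lambda(1,\cdot)$. Passing to the limit in the single-site DLR equation shows that $e^\lambda r$ is a version of the odds of $\mu_t$.
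\end{proof}

\section{Proofs for the low-temperature regime}\label{sec:low}

We now work with the weight \eqref{eq:ising}. For a finite set $A$ let $\PP_A$ be the law of the exclusion process on $\Z^d$ started from $A$. We label the particles by their starting points, and let each of them jump to each vacant neighbor at rate one. Let $\bo_t$ be the number of bonds between particles at time $t$, and put
\[
W(A)=\E_A\big[e^{b\,\bo_t}\big].
\]
This is the partition function of the first-layer model constrained to $A$, read backwards in time. It does not depend on $\lambda$.

\subsection{Conditioning on the vacuum}

\begin{lemma}\label{lem:vacuum}
Let $\mu$ be a translation-invariant Gibbs measure for \eqref{eq:ising}, and suppose that $\mu_t$ has continuous odds $g_i$. Then for all finite $A$ and $i\notin A$,
\[
g_i(A)=e^{\lambda}\,W(A\cup\{i\})/W(A).
\]
\end{lemma}
\begin{proof}
Let $\Lambda_N=[-N,N]^d\cap\Z^d$, and for $j\in\Lambda_{N/2}$ put
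\[
R_N(j)=\frac{\mu_t(\eta\cap\Lambda_N=A+j)}{\mu_t(\eta\cap\Lambda_N=\emptyset)} .
\]
Since $\mu_t$ has full support, the $g_i$ are unique, and hence translates of each other. Add the points $a_1,a_2,\dots$ of $A$ one at a time. Uniform continuity shows that $R_N(j)$ converges to $\prod_kg_{a_k}(\{a_1,\dots,a_{k-1}\})$, uniformly in $j$. It is thus enough to prove that the average of $R_N(j)$ over $j$ converges to $e^{\lambda|A|}W(A)$.

Let $\PP$ be the law of the clocks, and let $U=\pi(\Lambda_N)$ and $A_j=\pi(A+j)$. Define $\QQ$ by $d\QQ/d\PP\propto\mu(\omega\cap U=\emptyset)$. Then
\[
R_N(j)=\E_\QQ[f_j],\qquad f_j=\frac{\mu(\omega\cap U=A_j)}{\mu(\omega\cap U=\emptyset)} .
\]
By the DLR equation $f_j$ is bounded uniformly in $N$ and $j$. It equals $e^{\lambda|A|+b\,\bo(A_j)}$ if all neighbors of $A_j$ lie in $U$.

Let $J$ be the number of rings up to time $t$ on the bonds which leave $\Lambda_N$. It is Poisson with mean $O(N^{d-1})$, and $|U\setminus\Lambda_N|=|\Lambda_N\setminus U|\le J$. As the odds of $\mu$ are bounded, the ratio $\mu(\omega\cap U=\emptyset)/\mu(\omega\cap\Lambda_N=\emptyset)$ lies between $e^{-CJ}$ and $e^{CJ}$. Hence $\E[(d\QQ/d\PP)^2]\le e^{O(N^{d-1})}$. By the Cauchy-Schwarz inequality, events of $\PP$-probability at most $e^{-cN^d}$ have vanishing $\QQ$-probability.

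Fix $R$, and let $I_j$ be the indicator that the backward paths from $A+j$ stay in $j+\Lambda_R$. The variables $I_j$ and $I_je^{b\,\bo(A_j)}$ are bounded local functions of the clocks. By Hoeffding's inequality, applied to finitely many independent subfamilies, their averages over $j$ deviate from their means by a fixed amount with $\PP$-probability at most $e^{-cN^d}$. The same kind of bound holds for $J/N^d$. So under $\QQ$ the averages converge to their $\PP$-means, and $J/N^d\to0$.

We have $f_j=e^{\lambda|A|+b\,\bo(A_j)}$ if $I_j=1$ and $j+\Lambda_{R+1}\subset U$. The inclusion fails for at most $(2R+3)^dJ$ values of $j$. Finally, under $\PP$ the set $A_0$ is distributed as the exclusion process at time $t$ started from $A$. Letting $N\to\infty$ and then $R\to\infty$ proves the claim.
\end{proof}

\subsection{The bad configuration}

We will choose constants $K$, $\alpha\le1/20$ and $\eps$ in this order, depending only on $d$. Assume
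\begin{equation}\label{eq:window}
b\ge1,\qquad b/\eps\le t\le e^{\eps b},\qquad\text{and put}\quad s=2\sqrt{bt}.
\end{equation}
For small $\eps$ this implies $b\ge1/\eps$ and $1/\eps\le s\le t$. From now on $c$, $C$ and the constants in $O(\cdot)$ depend only on $d$, $K$ and $\alpha$. The length $s$ is chosen such that a displacement by $\ell s$ has probability about $e^{-b\ell^2}$.

For symmetry we take $(\Z+\frac12)^2\times\Z^{d-2}$ as the set of sites. The configuration will lie in the plane of the first two coordinates. Choose $r,m\in\Z+\frac12$ with
\[
\big|\sqrt2\,r-s\sqrt{1-\alpha}\big|\le1,\qquad\big|\sqrt2\,(m-r)-s\sqrt{2-4\alpha}\big|\le1 .
\]
To a \emph{vertex} $v\in\Z^2$ we attach the center $o_v=2m(v_1-v_2,v_1+v_2)$, the four \emph{corners} $o_v+(\pm r,\pm r)$ and the four \emph{middles} $o_v+(\pm m,\pm m)$. Every middle is shared by two adjacent vertices. Let $\cP$ be the periodic set of all corners and middles. For a site $y$ let $u(y)\in\R^2$ be the coordinates of its projection to the plane, in the basis $o_{e_1},o_{e_2}$.

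\begin{definition}
There are five molecules located at a vertex $v$. The square $S_v$ consists of the four corners of $v$. Each of the four links consists of a corner $o_v+(\sigma r,\sigma'r)$ and the middle $o_v+(\sigma m,\sigma'm)$, where $\sigma,\sigma'\in\{-1,1\}$.
\end{definition}

There are two \emph{ground states} $\cG^0$ and $\cG^1$, which are partitions of $\cP$ into molecules. The state $\cG^0$ has the square at even vertices and the four links at odd vertices, and $\cG^1$ is its translate by $e_1$.

Every molecule $M$ spans an axis-parallel rectangle. These rectangles are cells of the grid with coordinate lines at $2m\Z\pm r$ and $2m\Z+m$. Two of them touch only in a point which belongs to both molecules. So the rectangles of disjoint molecules are at distance at least $\min(2r,m-r)\ge0.9s$. Let $Q_M$ be the set of sites within distance $0.3s$ of the rectangle of $M$, and $Q_M^+$ the set of sites within distance $1$ of $Q_M$. For disjoint molecules the sets $Q^+_M$ are disjoint.

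\begin{definition}
Consider the trajectories up to time $t$ of the particles of a finite set $G\subset\cP$. A molecule $M\subset G$ is formed if its particles never leave $Q_M$, and if at time $t$ there are four bonds between them (for a square) or one bond (for a link). It is perfect if in addition no other particle of $G$ visits $Q_M^+$.
\end{definition}

Two perfect molecules $M\neq M'$ are disjoint. Otherwise, since $M'$ is connected at time $t$ and $M'\not\subset M$, some particle of $M'\setminus M$ would end in $Q_M^+$.

\subsection{Cluster estimates}

The \emph{waypoints} of a particle $a$ are $w_{a,0}=a,w_{a,1},\dots,w_{a,k_a}$, where $w_{a,i+1}$ is the first subsequent position at distance at least $s/10$ from $w_{a,i}$. Let $y_a$ be the position at time $t$. Let $\ell_as$ be the length of the polygon through the waypoints and $y_a$. Then $k_a\le10\ell_a$, and the trajectory stays within distance $s/10$ of the waypoints. Put
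\[
\psi(\ell)=\max_{0\le x\le K}(2x\ell-x^2).
\]
This function is increasing, equals $\ell^2$ on $[0,K]$, and is at least $2\ell-1$.

\begin{lemma}\label{lem:davies}
For every finite $G$, the $\PP_G$-probability that all particles have prescribed waypoints and final positions is at most
\[
\prod_{a\in G}(6dt)^{k_a}\exp\big(-b\,\psi(\ell_a)+K^4\eps b\big).
\]
\end{lemma}
\begin{proof}
We use the method of Davies \cite{Davies}. The generator $\cL$ is a bounded symmetric operator on the $\ell^2$-space of labelled configurations $\xi=(\xi_a)_{a\in G}$. Let $F(\xi)=\mathrm{const}+\sum_a\theta_a\cdot\xi_a$ with $|\theta_a|\le1$. Every allowed jump moves a single particle by one step. Symmetrizing and using $2f(\xi)f(\xi')\le f(\xi)^2+f(\xi')^2$ gives, for real $f$,
\[
\langle f,e^{-F}\cL e^Ff\rangle\le\|f\|^2\sum_a\sum_{l=1}^d2(\cosh\theta_{a,l}-1).
\]
Hence
\begin{equation}\label{eq:norm}
\|e^{-F}e^{\tau\cL}e^F\|\le\exp\Big(\tau\sum_a(|\theta_a|^2+|\theta_a|^4)\Big).
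\end{equation}

Count the ways to mark, for each $a$, jumps which land in $w_{a,1},\dots,w_{a,k_a}$ in this order. The probability in question is at most the expectation of this number on the event that the final positions are the $y_a$. This expectation is an integral over the marked times, which range over a set of volume at most $\prod_at^{k_a}$. The integrand is the matrix element of
\[
e^{\tau_0\cL}N_1e^{\tau_1\cL}\cdots N_ke^{\tau_k\cL},\qquad\textstyle\sum_j\tau_j=t,
\]
between the initial and the final configuration. Here $N_j$ contains the rates for the jumps of one given particle into one given site, so $\|N_j\|\le2d$.

Conjugate the $j$-th semigroup factor with an affine function $F_j$, in which $\theta_a$ points along the current segment of the polygon of $a$ and has length $x_a\sqrt{b/t}$, where $x_a=\min(\ell_a,K)$. This length is at most $K\sqrt\eps\le1$. Choose the constants such that $F_j=F_{j-1}$ when the $j$-th marked particle is at its marked site. Then $\|e^{-F_{j-1}}N_je^{F_j}\|\le2de\le6d$.

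The two ends contribute the factor $\exp(-\sum_ax_a\sqrt{b/t}\,\ell_as)=\exp(-2b\sum_ax_a\ell_a)$. By \eqref{eq:norm} the semigroup factors contribute at most $\exp(\sum_a(bx_a^2+K^4b^2/t))$. Since $b/t\le\eps$, the claim follows.
\end{proof}

A \emph{cluster} is a set of particles whose positions at time $t$ form a connected component of the configuration. For a union $\cC$ of clusters let $\bo_t(\cC)$ be its number of bonds at time $t$, and define
\[
T(\cC)=\sum_{a\in\cC}(1+\ell_a),\qquad\Delta(\cC)=\sum_{a\in\cC}\big(\psi(\ell_a)+\alpha\big)-\bo_t(\cC).
\]
Since $\bo_t(\cC)\le d|\cC|$, we always have
\begin{equation}\label{eq:coercive}
\Delta(\cC)\ge2T(\cC)-(d+3)|\cC| .
\end{equation}
For a particle with $k_a=k$ there are at most $s^{d(k+1)}$ choices of the waypoints and the final position. Put $C_1=10(d+3)+K^4$. By \eqref{eq:window},
\[
\sum_{k\ge0}s^{d(k+1)}(6dt)^ke^{K^4\eps b}e^{-C_1\eps b(1+k/10)}\le1 .
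\]
Thus Lemma \ref{lem:davies} gives, for every event $\mathcal E$,
\begin{equation}\label{eq:sum}
\E_G\big[e^{b\,\bo_t};\mathcal E\big]\le e^{b\alpha|G|}\,\sup_{\mathcal E}\,\exp\big(-b\,\Delta(G)+C_1\eps b\,T(G)\big).
\end{equation}

The next lemma says that formed molecules are the best clusters. It is the only place where the precise geometry of $\cP$ matters.

\begin{lemma}\label{lem:cluster}
There are $K$ and $\alpha$ such that the following holds for small $\eps$ and all finite $G\subset\cP$. If a cluster $\cC$ is a formed molecule, then $\Delta(\cC)\ge-O(\eps)$. Every other cluster satisfies $\Delta(\cC)\ge\alpha|\cC|/3$.
\end{lemma}
\begin{proof}
\emph{Large clusters.} Call $a$ slow if $\ell_a^2\le2d+2$. The points of $\cP$ are at least $s$ apart. So at most $N_0=N_0(d)$ slow particles end within distance $s$ of any given site. Put $k_0=2N_0$ and $K^2=(d+1)k_0$, and let $\eps$ be so small that $s\ge k_0$.

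Suppose that $|\cC|\ge k_0$. For each slow $a\in\cC$ choose $k_0$ particles of $\cC$, including $a$, which are connected at time $t$. Every particle lies in at most $N_0$ of these sets. Hence at most half of the particles of $\cC$ are slow, and $\Delta(\cC)\ge|\cC|$. The same bound holds if $|\cC|<k_0$ and some $\ell_a$ exceeds $K$.

\emph{Small clusters.} Now let $k=|\cC|<k_0$ and $\ell_a\le K$ for all $a\in\cC$. Up to translations, only a bounded number of subsets of $\cP$ can occur. The final positions lie within distance $k_0$ of one point $z$. Therefore
\begin{equation}\label{eq:inertia}
\sum_{a\in\cC}\psi(\ell_a)\ge I(\cC)-O(\eps),\qquad I(\cC):=\min_z\sum_{a\in\cC}\frac{|a-z|^2}{s^2}=\frac1{k}\sum_{\{a,a'\}\subset\cC}\frac{|a-a'|^2}{s^2}.
\end{equation}
Any $k$ sites span at most $\frac k2\log_2k$ bonds. This follows by induction, since a coordinate hyperplane which splits them into $k_1\le k_2$ sites cuts at most $k_1$ bonds. For $k=2,\dots,6$ the resulting bounds are $1,2,4,5,7$.

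Let $I_0$ be the limit of $I$ as $\alpha\to0$ and $s\to\infty$. The limiting pattern $\cP/s$ lies on a square grid of lines with spacing $2+2\sqrt2$. Its points are at distance $1$ or $1+\sqrt2$ from the nearest crossing. The squared distance of two points is $2$ if they form a link or a side of a square, and at least $4$ otherwise. In the graph of links and sides, the only cycles of length at most four are the squares. It follows that
\begin{itemize}
\item $I_0\ge2>1$ for $k=2$, except for links and sides;
\item $I_0\ge8/3>2$ for $k=3$;
\item $I_0\ge18/4>4$ for $k=4$, except for squares.
\end{itemize}
For $k\ge5$ consider the discs of radius $1/\sqrt2$ around the points, which do not overlap. The second moment of their union about the centroid is $\frac\pi2(I_0+k/4)$. It is strictly larger than the second moment $\pi k^2/8$ of one disc of the same area. Hence $I_0>k(k-1)/4\ge\lfloor\frac k2\log_2k\rfloor$.

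These are finitely many strict inequalities, so they persist with a positive margin for small $\alpha$ and $\eps$. Thus $\Delta(\cC)\ge\alpha k$ unless $\cC$ is a single particle, a side or a molecule. A single particle has $\Delta\ge\alpha$. Up to $O(\eps)$, the value of $I$ is $1-\alpha$ for a side, $1-2\alpha$ for a link and $4-4\alpha$ for a square. So a side has $\Delta\ge\alpha-O(\eps)\ge2\alpha/3$, a square with at most three bonds has $\Delta\ge1-O(\eps)$, and every molecule has $\Delta\ge-O(\eps)$.

\emph{Excursions.} It remains to consider a molecule $\cC$ with a particle $a$ which leaves $Q_\cC$. Then some waypoint $w$ of $a$ is at distance at least $0.2s$ from the rectangle of $\cC$. If $z$ is at least $0.1s$ away from the centroid of $\cC$, the bound \eqref{eq:inertia} improves by $0.01$. Otherwise $w$ is at least $0.1s$ away from the segment $[a,z]$. Then $(|a-w|+|w-z|)^2\ge|a-z|^2+0.01s^2$, and we get the same improvement. Taking $\alpha\le1/200$ finishes the proof.
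\end{proof}

For a molecule $M$ put $z_M=\E_M[e^{b\,\bo_t};M\text{ is formed}]$. By symmetry there are only two values, $z_S$ for squares and $z_L$ for links.

\begin{lemma}\label{lem:activity}
We have $\log z_M=b\,(\alpha|M|+O(\eps))$.
\end{lemma}
\begin{proof}
The upper bound follows from \eqref{eq:sum}, \eqref{eq:coercive} and Lemma \ref{lem:cluster}.

For the lower bound, note that on trajectories without collisions the exclusion process has density at least $1$ with respect to independent walks. Indeed, the jump rates agree and its holding rates are smaller. The coordinates of a free walk are independent, with transition probabilities $p_t(n)$. Tilting the walk to have mean $n$ and using the local limit theorem gives
\[
p_t(n)\ge c\,t^{-1/2}e^{-n^2/4t}\qquad(|n|\le t).
\]
By the reflection principle, a walk goes from $0$ to $n\ge0$ without becoming negative with probability
\[
p_t(n)-p_t(n+2)=\tfrac{n+1}t\,p_t(n+1).
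\]
The same value holds for the reversed trip.

For $S_v$ let the particles end at $o_v+(\pm\frac12,\pm\frac12)$, each one staying in its own quadrant. For a link let them end at two sites next to its midpoint which differ by one step in the first coordinate, each one staying in its own half-space. In both cases there are no collisions. So the full number of bonds is reached with probability at least $t^{-C}e^{-b(I(M)+O(\eps))}$, which gives the weight $e^{b(\alpha|M|-O(\eps))}$.

By \eqref{eq:sum}, \eqref{eq:coercive} and Lemma \ref{lem:cluster}, the part of this event on which a particle leaves $Q_M$ has weight at most $e^{b(2\alpha|M|/3+O(\eps))}$. This is less than half of the total if $\eps$ is small.
\end{proof}

Give every corner the \emph{price} $\frac14\log z_S$ and every middle the price $\log z_L-\frac14\log z_S$. Let $p(G)$ be the total price of $G$. Then $e^{p(M)}=z_M$ holds exactly for all molecules, and $p(G)=b(\alpha+O(\eps))|G|$.

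The \emph{footprint} $D_a\subset\Z^2$ of a particle is the set of vertices $v$ with $\|v-u(w)\|_\infty\le4$ for some waypoint $w$ of $a$. It is connected and has at most $C(1+\ell_a)$ elements. It contains the location of every molecule $M$ for which $a$ visits $Q_M^+$. Two particles with disjoint footprints are never adjacent.

\begin{lemma}\label{lem:peierls}
There is $c_2>0$ such that for small $\eps$ and all finite $G\subset\cP$ and $D\subset\Z^2$,
\[
e^{-p(G)}\,\E_G\Big[e^{b\,\bo_t};\ \text{no molecule is perfect},\ \bigcup_{a\in G}D_a=D\Big]\le e^{-c_2b|D|}.
\]
\end{lemma}
\begin{proof}
Let $G_0$ be the union of those clusters which are formed molecules, and let $G_1=G\setminus G_0$. Lemma \ref{lem:cluster} and \eqref{eq:coercive} together give $\Delta(G_1)\ge c\,T(G_1)$.

A cluster $M\subset G_0$ is not perfect, so another particle visits $Q_M^+$. That particle belongs to $G_1$, because the particles of $G_0$ stay in the sets $Q_{M'}$ of their own molecules. Counting with footprints, we get $|G_0|\le C\,T(G_1)$. Hence
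\[
\Delta(G)\ge c\,T(G_1)-O(\eps)|G_0|\ge c'|G| .
\]
Using \eqref{eq:coercive} once more, $\Delta(G)\ge c''T(G)$. Now apply \eqref{eq:sum}, the estimate for $p(G)$, and $|D|\le C\,T(G)$.
\end{proof}

\subsection{Peierls argument}

Fix $\kappa\in\{0,1\}$ and the box $V_n=[-n,n]^2\cap\Z^2$. Let $A=A_n^\kappa$ be the union of the molecules of $\cG^\kappa$ located in $V_n$. For finite $A'\subset\cP$ write $\widehat W(A')=e^{-p(A')}W(A')$. From now on, distances and connectedness in $\Z^2$ refer to the supremum norm.

Given the trajectories of $A$, let $\cM$ consist of the perfect molecules together with the molecules of $\cG^\kappa$ located outside $V_n$. Particles which are not covered by $\cM$ are called \emph{loose}. A \emph{contour} $\gamma$ consists of a connected component $D(\gamma)$ of the union of the footprints of the loose particles, and of the molecules of $\cM$ located in it. These data determine the set $G(\gamma)$ of loose particles whose footprints lie in $D(\gamma)$.

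We call $\cM$ together with its contours the \emph{skeleton}. More generally, a skeleton consists of the following data:
\begin{itemize}
\item a family $\cM$ of disjoint molecules which agrees with $\cG^\kappa$ outside $V_n$;
\item finitely many finite connected sets $D(\gamma)$ at mutual distance at least $2$, such that for each loose particle $a$ one of them contains all vertices within distance $4$ of $u(a)$.
\end{itemize}
Define $\rho_A(\gamma)$ as the left-hand side in Lemma \ref{lem:peierls} for $G(\gamma)$ and $D(\gamma)$, with the additional condition that no particle visits $Q_M^+$ for a molecule $M\in\cM$ with $M\subset A$. Only molecules located in $D(\gamma)$ matter for this condition. We claim the cluster representation
\begin{equation}\label{eq:rep}
\widehat W(A)=\sum_{\text{skeletons}}\ \prod_\gamma\rho_A(\gamma).
\end{equation}
Indeed, a given skeleton occurs exactly if all $M\in\cM$ with $M\subset A$ are formed and each $G(\gamma)$ satisfies the conditions in $\rho_A(\gamma)$. On this event, particles of different groups are never adjacent. So the law of the process factorizes and $\bo_t$ is additive. Each molecule contributes $z_Me^{-p(M)}=1$.

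Suppose that no particle at a vertex is loose. Then $\cM$ contains either its square or its four links. If this holds at two nearest-neighbor vertices, their common middle forces opposite choices. Consequently $\cM$ agrees with one of the two ground states within distance $2$ of every vertex $v$ which lies outside all $D(\gamma)$. We call this ground state the \emph{label} of $v$. Adjacent vertices have the same label, and outside $V_n$ the label is $\kappa$.

Let $V$ be a component of $\Z^2\setminus D(\gamma)$. Its inner boundary $\partial V$ is connected \cite[Appendix B.15]{FV} and meets no contour. So it has a constant label, which is determined by $\gamma$ and which we call the label of $V$. Let $V_\infty(\gamma)$ be the infinite component. We say that $\gamma$ \emph{encloses} the origin if $0\notin V_\infty(\gamma)$.

If no contour encloses the origin, then its label is $\kappa$. To see this, take a path from $0$ to infinity and reroute it along $\partial V_\infty(\gamma)$ wherever it meets a contour $\gamma$.

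The next lemma adapts the shift which Dobrushin \cite{Dob} used for the hard-core lattice gas.

\begin{lemma}\label{lem:shift}
For every contour $\gamma$,
\[
\sum_{\text{\rm skeletons containing }\gamma}\ \prod_{\gamma'\neq\gamma}\rho_A(\gamma')\le\widehat W(A).
\]
\end{lemma}
\begin{proof}
Let $\kappa'$ be the label of $V_\infty(\gamma)$, and let $V^*$ be the union of the components with the other label. We build a new skeleton. On the components with label $\kappa'$ we change nothing. The molecules and contours located in $V^*$ are translated by $e_1$. At all remaining vertices we put the molecules of $\cG^{\kappa'}$.

Different components are at distance at least $2$, so these three regions are disjoint. The translation exchanges the two ground states. Hence all three prescriptions agree with $\cG^{\kappa'}$ at the vertices where the regions meet. The new molecules are therefore disjoint, and the new loose particles are those of the contours $\gamma'\ne\gamma$, translated if $D(\gamma')\subset V^*$. Each $D(\gamma')$ is at distance at least $2$ from $D(\gamma)$. So it stays inside its component, and the contours remain separated.

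Next we check the boundary condition. If a component $V$ has a label different from $\kappa$, then $\partial V\subset V_n$. The complement of $V_n$ is connected. Hence $V\subset V_n$ if $V$ is finite, and $\Z^2\setminus V\subset V_n$ if $V$ is infinite. If $\kappa'\neq\kappa$, all changes thus take place inside $V_n$. If $\kappa'=\kappa$, then $V^*\subset V_n$, and the vertices of $V^*+e_1$ outside $V_n$ are translates of vertices of $\partial V^*$, so they carry $\cG^\kappa$.

In both cases the result is a skeleton, and the translated contours lie in $V_n$ before and after the translation. Their weights are therefore unchanged. For given $\gamma$ the map is injective, and \eqref{eq:rep} finishes the proof.
\end{proof}

There are at most $kC^k$ connected sets of $k$ vertices which contain or surround the origin. There are at most $32^k$ ways to choose the molecules located in such a set. Hence
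\begin{equation}\label{eq:delta}
\delta:=\sum_{\gamma\text{ encloses }0}e^{-c_2b|D(\gamma)|}\le\sum_{k\ge1}k(32C)^ke^{-c_2bk}\le\frac14
\end{equation}
if $\eps$ is small, because $b\ge1/\eps$. This is the last condition on $\eps$.

\subsection{Loss of the Gibbs property}

The ground state $\cG^0$ contains the square $S_0$ at the origin, and $\cG^1$ does not. We now show that removing the four particles of $S_0$ detects the phase.

\begin{lemma}\label{lem:bad}
For all $n\ge1$,
\[
\frac{\widehat W(A_n^0\setminus S_0)}{\widehat W(A_n^0)}\ge\frac34,\qquad\frac{\widehat W(A_n^1\setminus S_0)}{\widehat W(A_n^1)}\le\frac14 .
\]
\end{lemma}
\begin{proof}
Write $A=A_n^\kappa$ and $A^-=A\setminus S_0$. The representation \eqref{eq:rep} also holds for $A^-$. The sum then runs over the skeletons with $S_0\in\cM$, and the loose particles need not avoid $Q_{S_0}^+$. Thus $\rho_{A^-}(\gamma)\ge\rho_A(\gamma)$, with equality if $0\notin D(\gamma)$. By Lemma \ref{lem:peierls} both weights are at most $e^{-c_2b|D(\gamma)|}$.

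Let $\kappa=0$. A skeleton with $S_0\notin\cM$ has a contour which encloses the origin. By Lemma \ref{lem:shift} and \eqref{eq:delta}, these skeletons have total weight at most $\delta\,\widehat W(A)$. Hence $\widehat W(A^-)\ge(1-\delta)\widehat W(A)$.

Let $\kappa=1$. Now every skeleton with $S_0\in\cM$ has a contour $\gamma$ which encloses the origin. Choose the one with $0\in D(\gamma)$ if it exists. Then $\rho_{A^-}(\gamma')=\rho_A(\gamma')$ for all other contours $\gamma'$. Lemma \ref{lem:shift} and \eqref{eq:delta} give $\widehat W(A^-)\le\delta\,\widehat W(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Put $c=\eps/4$ and $\beta_0=1$. Since $b=4\beta$, the assumptions of the theorem imply \eqref{eq:window}. Suppose that $\mu_t$ is Gibbs. By Lemma \ref{lem:vacuum}, for finite $A\supset S_0$ the ratio $\widehat W(A\setminus S_0)/\widehat W(A)$ is a constant times the product of four reciprocal odds. It is thus the restriction of a continuous function on $\Omega$.

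Both $A_n^0$ and $A_n^1$ converge to $\cP$ as $n\to\infty$. So the two ratios in Lemma \ref{lem:bad} have the same limit, which is impossible.
\end{proof}

\begin{remark}
The configurations $A_n^0$ and $A_n^1$ differ only in the middles on the bonds which leave $V_n$. These far away particles decide whether the four particles nearest to the origin were bound to each other at time $0$, or to four other partners.
\end{remark}

\end{document}
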